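\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lea}{\stackrel{{}_+}{<}}
\newcommand{\gea}{\stackrel{{}_+}{>}}
\newcommand{\eqa}{\stackrel{{}_+}{=}}
\newcommand{\lem}{\stackrel{{}_*}{<}}
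\newcommand{\eqm}{\stackrel{{}_*}{=}}

\begin{document}
\title{Uniform tests of algorithmic randomness beyond metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the work of G\'acs and of Hoyrup and Rojas, every computable metric space has a universal uniform test of randomness. We study the same question over arbitrary constructive topological spaces, which need not be metrizable or even Hausdorff. The results are these:
\begin{enumerate}[--]
\item A universal test exists under a single condition, ``locally recognizable emptiness''. It holds in all computable metric spaces, in many non-metrizable spaces, and in their products.
\item The condition is equivalent to the possibility of trimming, without loss, the tests over $\N\times X$.
\item For an effectively locally compact space $X$, it is equivalent to the mere existence of a universal test over $\N\times X$. Some spaces, even discrete ones, have no universal test.
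\item Over sequences and over $\R^d$, the universal test is a supremum of complexity deficiencies for all measures, computable or not. No such formula holds over an infinite-dimensional Banach space.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem statement}

A uniform test of randomness takes two arguments, an outcome $x$ and a probability measure $\mu$. It is a lower semicomputable function $f_\mu(x)\ge 0$ whose $\mu$-integral is at most $1$ for every $\mu$. The theory rests on the existence of a \emph{universal} test $\bt_\mu(x)$, which majorizes each test within a constant factor. Its logarithm $\bd_\mu(x)$ is the deficiency of randomness. The following is known.
\begin{enumerate}[(a)]
\item G\'acs~\cite[Theorem 1]{G05} constructed a universal test over each computable metric space with \emph{recognizable Boolean inclusions}. This means that the true relations $\bigcap_{i\in S}U_i\subseteq\bigcup_{j\in T}U_j$ between finitely many basic balls can be enumerated.
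\item Hoyrup and Rojas~\cite{HR} removed this assumption, and so covered all computable metric spaces. We know of no more general existence theorem.
\item Over infinite sequences, for \emph{computable} $\mu$, the deficiency is the supremum of $-\log\mu(s)-H(s)$ over the prefixes $s$ of $x$, where $H$ is prefix complexity \cite{G80}, \cite[Theorem 4]{G05}. For arbitrary $\mu$, the test has been expressed only as a sum \cite{G05}, \cite[Theorem 5.36]{BGHRS}.
\end{enumerate}
Three problems remain.
\begin{enumerate}[1.]
\item Tests can be defined over any constructive topological space, but the existence proofs use a metric. Many natural spaces of outcomes are not metrizable. Examples are the output streams of a randomized algorithm that may stall, random partial functions, and imprecise observations of a point in $\R^d$.
\item It is not clear whether any assumption on the space is needed, and if so, which one.
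\item The simple formula in (c) is missing in the case for which uniform tests were invented, that of a noncomputable measure.
\end{enumerate}

\subsection{Content of the paper}

Section~\ref{s.meas} sets up measures over a constructive topological space.

Section~\ref{s.tests} proves the main result, Theorem~\ref{t.univ}: every constructive topological space with locally recognizable emptiness has a universal uniform test. This contains (a) and (b), and covers the spaces named in problem~1. The proof gives a \emph{trimming} procedure, which turns any candidate into a test and leaves the true tests unchanged.

Section~\ref{s.nec} proves two converses. The condition is necessary for trimming over $\N\times X$ (Theorem~\ref{t.trim}). If $X$ is effectively locally compact, then it is necessary for any universal test over $\N\times X$ to exist (Theorem~\ref{t.lc}). The section ends with two spaces that have no universal test.

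Section~\ref{s.compl} returns to metric spaces and treats problem~3. It proves the coding theorem for conditions taken from a computable metric space (Theorem~\ref{t.coding}). It then extends the formula in (c) to all measures (Theorem~\ref{t.formula}), and shows that some restriction on the dimension is unavoidable.

\subsection{Some history}

Uniform tests are due to Levin~\cite{L76}. We use the definition of~\cite{G05}, which omits Levin's additional requirements. It was developed further in \cite{HR,BGHRS,DM} and recently in~\cite{Canel}, always over metric spaces. Hertling and Weihrauch~\cite{HW} allow general topological spaces, but they fix one measure and assume effective upper bounds on it. For computability on measures over such spaces see Schr\"oder~\cite{S07}.

The proof of Theorem~\ref{t.univ} uses two earlier ideas. From~\cite{G05} comes the reduction of a finite stage of a test to linear inequalities between the measures of finitely many atoms. From~\cite{HR} comes the idea of checking the integral bound separately at each measure. Neither is enough by itself. The first requires knowing which atoms are empty. The second requires approximating the test by continuous functions, and our spaces may have no nonconstant ones. We guess which intersections are empty, and let the measure confirm the guess on most of its mass.

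In Section~\ref{s.compl}, charging a test to a semimeasure level by level follows~\cite{G80,G05}, and the code is the classical interval code of Shannon, Fano and Elias. What is added is Lemma~\ref{l.threshold}, a continuous substitute for rounding to a power of $2$.

\subsection{Notation for the paper}

As in~\cite{G05}, we write $\mu f$ or $\mu^x f(x)$ for an integral. The symbols $\lea,\eqa$ refer to an additive constant, and $\lem,\eqm$ to a multiplicative one. Logarithms are binary, $\N=\{0,1,\dots\}$, and $[k]=\{1,\dots,k\}$. The indicator of $A$ is $1_A$, and $\delta_x$ is the unit mass at $x$. We set $0\cdot\infty=0$. An empty maximum of nonnegative numbers is $0$.

\section{Constructive measure theory}\label{s.meas}

\subsection{Spaces and functions}

A \emph{constructive topological space} is a nonempty $T_0$ space $X$ with an enumerated subbase $\sigma_1,\sigma_2,\dots$. Its \emph{basic sets} are
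\[
B_S=\bigcap_{i\in S}\sigma_i\qquad(S\text{ finite},\ B_\emptyset=X),
\]
and they are always given by their index sets. A set is \emph{r.e.\ open} if it is the union of a recursively enumerable family of basic sets. A map is \emph{computable} if the inverse images of the subbase elements are uniformly r.e.\ open. Products have the usual subbase, and $\N$ has the subbase of singletons. In a computable metric space we use the balls of rational radius around the points of the given dense sequence.

A \emph{name} of a lower semicontinuous function $f:X\to[0,\infty]$ is an infinite sequence of \emph{terms} $(r_j,S_j)$, with rational $r_j\ge0$, such that $f=\sup_j r_j1_{B_{S_j}}$. The function is \emph{lower semicomputable} if it has a computable name. An operation on functions is \emph{effective} if a machine reading arbitrary names of the inputs can write a name of the result. Countable sums and suprema, finite products, and substitution of computable maps are effective.

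If $u$ is lower semicomputable and $v\ge0$ is finite and upper semicomputable, then $u/v$ means the supremum of $0$ and all rationals $q>0$ with $u>qv$. It is lower semicomputable, and $v\cdot(u/v)\le u$.

\subsection{Space of measures}

Let $\cM(X)$ be the set of Borel probability measures on $X$. Its subbase consists of the sets
\begin{equation}\label{e.constraint}
\{\mu:\mu(G)>q\},
\end{equation}
where $q$ is rational and $G$ is a finite union of basic sets, given by a list. We call~\eqref{e.constraint} a \emph{constraint} with \emph{threshold} $q$. For a computable metric space $X$, this structure is effectively equivalent to the one given by the Prokhorov metric, which makes $\cM(X)$ a computable metric space \cite[Section 4]{HR}.

\begin{lemma}\label{l.int}
The passage from a function $g(z,x)$ on $Z\times X$ to the function $(z,\mu)\mapsto\mu^xg(z,x)$ is effective. The following maps are computable: the marginals of a measure on $X\times Y$, the map $(\mu,y)\mapsto\mu\times\delta_y$, and, uniformly in the rational weights, the map $(x_1,\dots,x_k)\mapsto\sum_iq_i\delta_{x_i}$.
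\end{lemma}
\begin{proof}
By monotone convergence it is enough to treat $g=\max_{j\le n}r_j1_{V_j}(z)1_{U_j}(x)$. Its integral is the maximum of $\mu(\max_{j\in J}r_j1_{U_j})$ over the sets $J\subseteq[n]$ with $z\in\bigcap_{j\in J}V_j$. Summing over level sets writes each of these numbers as a nonnegative rational combination of values $\mu(G)$. This proves the first claim. For each of the listed maps, the image measure of a set $G$ is an integral of this kind or a finite sum of multiples of indicators. Hence it is uniformly lower semicomputable.
\end{proof}

\section{Uniform tests}\label{s.tests}

\subsection{Tests and trimming}

A lower semicontinuous function $f_\mu(x)\ge0$ on $\cM(X)\times X$ obeys the \emph{integral bound} if $\mu f_\mu\le1$ for all $\mu$. It is a \emph{test} if it is also lower semicomputable. A test $\bt$ is \emph{universal} if $f\lem\bt$ for every test $f$.

We say that tests over $X$ \emph{can be trimmed} if there is a machine with the following property. It reads an arbitrary name of an arbitrary lower semicontinuous function $f_\mu(x)\ge 0$, and writes a name of a function $f'$. The function $f'$ always obeys the integral bound, and $f'=f$ whenever $f$ obeys it. The function $f'$ may depend on the name of $f$.

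The same definitions apply to tests $f_\mu(x\mid y)$ with a \emph{parameter} $y$ in another space $Y$. The integral bound is then required for all $\mu$ and $y$.

\begin{lemma}\label{l.param}
If tests over $X\times Y$ can be trimmed, then so can tests over $X$ with parameter in $Y$. If there is a universal test of the first kind, then there is one of the second kind.
\end{lemma}
\begin{proof}
Let $\rho_X,\rho_Y$ denote the marginals of $\rho\in\cM(X\times Y)$. Put
\[
f^\uparrow_\rho(x,y')=\rho_Y^{\,y}\,f_{\rho_X}(x\mid y),\qquad
F^\downarrow_\mu(x\mid y)=F_{\mu\times\delta_y}(x,y).
\]
Both operations are effective by Lemma~\ref{l.int}. Both preserve the integral bound, the first by Tonelli's theorem. Also $(f^\uparrow)^\downarrow=f$. So $f\mapsto((f^\uparrow)')^\downarrow$ is a trimming, and $\bt^\downarrow$ is universal if $\bt$ is.
\end{proof}

\subsection{Universal uniform test}

We say that $X$ has \emph{locally recognizable emptiness} if it satisfies the following.

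\begin{condition}\label{c.main}
There are uniformly r.e.\ open sets $\sigma_{i,n}$ and $E_{S,n}$, for $n\ge1$ and finite $S$, with the properties below. We write $B_{S,n}=\bigcap_{i\in S}\sigma_{i,n}$.
\begin{enumerate}[1.]
\item $\sigma_{i,1}\subseteq\sigma_{i,2}\subseteq\cdots$ and $\bigcup_n\sigma_{i,n}=\sigma_i$.
\item $E_{S,n}\cap B_{S,n}=\emptyset$.
\item If $B_S=\emptyset$ then $E_{S,n}=X$.
\end{enumerate}
\end{condition}

Thus, if an intersection is empty, then each point can find out that it lies outside a shrunken version of it. We never need to learn that the intersection is empty. For $S=\emptyset$ the choice $E_{S,n}=\emptyset$ always works.

A space is \emph{effectively regular} if there are sets $\sigma_{i,n}$ as in property~1 and uniformly r.e.\ open sets $V_{i,n}$ with $\sigma_{i,n}\cap V_{i,n}=\emptyset$ and $\sigma_i\cup V_{i,n}=X$.

\begin{proposition}\label{p.cases}
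Condition~\ref{c.main} holds in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item The set $\{S:B_S=\emptyset\}$ is recursively enumerable.
\item The space is effectively regular. This includes all subspaces of computable metric spaces.
\item The space is a finite or countable product of spaces that satisfy the condition uniformly.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), let $\sigma_{i,n}=\sigma_i$, and let $E_{S,n}$ be $X$ if $B_S=\emptyset$ and empty otherwise.

For (b), let $E_{S,n}=\bigcup_{i\in S}V_{i,n}$. If $B_S=\emptyset$, then each point lies outside some $\sigma_i$ with $i\in S$, and hence in $V_{i,n}$. For a ball $\sigma_i=B(a,r)$, take $\sigma_{i,n}=B(a,r-1/n)$ and $V_{i,n}=\{x:d(a,x)>r-1/n\}$.

For (c), shrink the subbase elements in each coordinate. A basic set is a product of basic sets, and it is empty only if one of its factors is. Let $E_{S,n}$ consist of the points having some coordinate in the set $E$ that belongs to the corresponding factor.
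\end{proof}

\begin{examples}\label{x.spaces}
In the following spaces it is decidable whether $B_S=\emptyset$. None of them is metrizable.
\begin{enumerate}[1.]
\item The finite and infinite sequences of natural numbers, with the subbase $\{x:s\text{ is a prefix of }x\}$.
\item The partial functions on $\N$, with the subbase $\{h:h(a)=b\}$.
\item The nonempty compact subsets of $\R^d$, with the subbase $\{K:K\subseteq G\}$, where $G$ is a finite union of open rational boxes.
\item Golomb's connected Hausdorff topology on the positive integers~\cite{Golomb}, generated by the progressions $a+b\N$ with $a,b$ coprime.
\end{enumerate}
By Proposition~\ref{p.cases}(c), they can be multiplied with each other and with any computable metric space.
\end{examples}

\begin{theorem}\label{t.univ}
Let $X$ be a constructive topological space with locally recognizable emptiness. Then tests over $X$ can be trimmed, and there is a universal uniform test over $X$.
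\end{theorem}
\begin{proof}
We are given a name
\[
f_\mu(x)=\sup_{j\ge1} r_j\,1_{W_j}(\mu)\,1_{B_{S_j}}(x),
\]
where each $W_j$ is given by a finite list of constraints~\eqref{e.constraint}. Everything constructed below is effective in this name.
\begin{enumerate}[1.]
\item \emph{Shrinking.}
For a finite union $G$ of basic sets, let $G^n$ be obtained by replacing each $B_S$ in its list with $B_{S,n}$. Let $W_j^n$ be obtained from $W_j$ by replacing each constraint $\mu(G)>q$ with $\mu(G^n)>q+1/n$. Put
\[
h_n(\mu,x)=(1-1/n)\max_{j\le n}r_j\,1_{W_j^n}(\mu)\,1_{B_{S_j,n}}(x).
\]
Since $\mu(G^n)$ increases to $\mu(G)$, the functions $h_n$ increase to $f$.

\item \emph{A finite model.}
Let $I_n$ be the finite set of subbase indices of $X$ that occur in the first $n$ terms, including those inside the constraints. Let $p$ be a probability distribution on the subsets of $I_n$. For $G=B_{Q_1}\cup\dots\cup B_{Q_l}$ with $Q_i\subseteq I_n$, let $p(G)$ be the total weight of the sets $T\subseteq I_n$ that contain some $Q_i$. Say that $p$ \emph{satisfies} $W_j$ if $p(G)>q$ for each constraint of $W_j$. Define
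\[
\Phi_n(p)=\sum_{T\subseteq I_n}p(T)\max\{r_j: j\le n,\ p\text{ satisfies }W_j,\ S_j\subseteq T\}.
\]
Call a family $\cN$ of subsets of $I_n$ \emph{safe} if $\Phi_n(p)\le1$ for all $p$ concentrated on $\cN$.

Safety is decidable. Indeed, $\cN$ is unsafe if and only if there are $J\subseteq[n]$ and a distribution $p$ on $\cN$ such that $p$ satisfies $W_j$ for all $j\in J$, and
\[
\sum_Tp(T)\max\{r_j:j\in J,\ S_j\subseteq T\}>1.
\]
For each $J$ this is a finite system of linear equations and inequalities with rational coefficients.

Now put $R_n=1+\max_{j\le n}r_j$ and
\[
E(\cN)=\bigcap_{T\subseteq I_n,\ T\notin\cN}E_{T,n},\qquad
\Gamma_n=\bigcup_{\cN\text{ safe}}\Bigl\{\mu:\mu(E(\cN))>1-\frac1{nR_n}\Bigr\}.
\]
The open set $\Gamma_n$ can be enumerated from the name of $f$.

\item \emph{If $f$ obeys the integral bound, then $\Gamma_n=\cM(X)$.}
Consider $\cN=\{T\subseteq I_n:B_T\ne\emptyset\}$. We do not know this family, but it is one of the finitely many that are tried. By property~3 of Condition~\ref{c.main} we have $E(\cN)=X$. So it suffices to show that $\cN$ is safe.

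Choose a point $x_T\in B_T$ for each $T\in\cN$. Given $p$ on $\cN$, let $\nu=\sum_Tp(T)\delta_{x_T}$. If $Q\subseteq T$ then $x_T\in B_Q$, so $\nu(G)\ge p(G)$. Hence $\nu\in W_j$ whenever $p$ satisfies $W_j$, and
\[
\Phi_n(p)\le\sum_Tp(T)f_\nu(x_T)=\nu f_\nu\le1.
\]

\item \emph{For any $f$, if $\mu\in\Gamma_n$ then $\mu^xh_n(\mu,x)\le1$.}
Let the safe family $\cN$ witness $\mu\in\Gamma_n$, and write $E=E(\cN)$. Then $\mu(E)>0$. Let $T(x)=\{i\in I_n:x\in\sigma_{i,n}\}$. For $Q\subseteq I_n$ we have $x\in B_{Q,n}$ if and only if $Q\subseteq T(x)$. In particular $x\in B_{T(x),n}$, so $x\notin E_{T(x),n}$ by property~2. Therefore $T(x)\in\cN$ for all $x\in E$.

Let $p$ be the distribution of $T(x)$ under $\mu$ conditioned on $E$. It is concentrated on $\cN$, so $\Phi_n(p)\le1$. For each $G$ occurring in $W_1,\dots,W_n$,
\[
p(G)=\frac{\mu(G^n\cap E)}{\mu(E)}\ge\mu(G^n)-\frac1n.
\]
Thus $p$ satisfies $W_j$ whenever $j\le n$ and $\mu\in W_j^n$. It follows that the integral of $h_n(\mu,\cdot)$ over $E$ is at most $(1-1/n)\mu(E)\Phi_n(p)\le1-1/n$. Its integral over $X\setminus E$ is at most $R_n\,\mu(X\setminus E)\le1/n$.

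\item \emph{Conclusion.}
Define $f'_\mu(x)=\sup_n1_{\Gamma_n}(\mu)\,h_n(\mu,x)$. For fixed $\mu$, the functions $h_n(\mu,\cdot)$ with $\mu\in\Gamma_n$ increase with $n$. By part~4 and monotone convergence, $f'$ obeys the integral bound. If $f$ obeys it, then $f'=f$ by parts~1 and~3. So we have a trimming.

Finally, list the r.e.\ sets of terms, padding them with zero terms. This gives uniformly computable names of all lower semicomputable functions $f^1,f^2,\dots$. The function $\bt=\sum_{e\ge1}2^{-e}(f^e)'$ is a universal test.\qedhere
\end{enumerate}
\end{proof}

By Lemma~\ref{l.param} and Proposition~\ref{p.cases}(c), there is also a universal test $\bt_\mu(x\mid y)$ when both $X$ and $Y$ satisfy Condition~\ref{c.main}.

\begin{remark}
The proof relativizes. By Proposition~\ref{p.cases}(a), \emph{every} constructive topological space therefore has a universal test relative to the oracle $\{S:B_S=\emptyset\}$. Any obstacle to universality comes from the presentation of the space, and not from its topology.
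\end{remark}

The next corollary shows that the new test agrees with the old one where both are defined. For example, the test over the first space of Examples~\ref{x.spaces} extends the usual universal test over infinite sequences.

\begin{corollary}
If $X$ satisfies Condition~\ref{c.main} and $X_0$ is a dense subspace, then the restriction of $\bt$ to the points and measures of $X_0$ is a universal test over $X_0$.
\end{corollary}
\begin{proof}
The restriction is clearly a test. A computable name of a test over $X_0$ also names a function $f$ over $X$ extending it. In part~3 of the proof above, choose the points $x_T$ in $X_0$. The argument then gives $f'=f$, so $f$ is a test over $X$, and $f\lem\bt$.
\end{proof}

\subsection{Conservation of randomness}

The conservation theorem of~\cite{G05} carries over with its original proof.

\begin{corollary}
Let $X,Y$ satisfy Condition~\ref{c.main}, and let $x\mapsto\lambda_x$ be a computable map from $X$ to $\cM(Y)$. Put $(\Lambda^*\mu)(A)=\mu^x\lambda_x(A)$. Then
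\[
\lambda_x^y\,\bt_{\Lambda^*\mu}(y)\lem\bt_\mu(x).
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{l.int}, the map $\Lambda^*$ is computable and the left side is lower semicomputable. Its $\mu$-integral is $(\Lambda^*\mu)\bt_{\Lambda^*\mu}\le1$, so it is a test.
\end{proof}

\section{Necessity of the condition}\label{s.nec}

\subsection{Trimming}

A space can have a universal test for a trivial reason. If some point $z$ lies in every nonempty open set, then lower semicontinuity gives $f_\mu(x)\le f_{\delta_z}(z)\le1$ for every test $f$. We exclude this by letting the outcome also contain a natural number. The condition then turns out to be exact.

\begin{theorem}\label{t.trim}
For a constructive topological space $X$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X$ has locally recognizable emptiness.
\item Tests over $\N\times X$ can be trimmed.
\item Tests over $\N$ with parameter in $X$ can be trimmed.
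\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{t.univ} and Proposition~\ref{p.cases} show that (a) implies (b). Lemma~\ref{l.param} shows that (b) implies (c). Assume (c), and fix a trimming machine.
\begin{enumerate}[1.]
\item \emph{The sets $\sigma_{i,n}$.}
For $\pi\in\cM(\N)$ and $y\in X$, put $f_\pi(0\mid y)=0$, and $f_\pi(i\mid y)=1_{\sigma_i}(y)$ for $i\ge1$. This is a test. Run the machine on a fixed computable name of $f$. Its output terms have the form $r1_W(\pi)1_U(i)1_V(y)$ with basic sets $W,U,V$.

Let $\sigma_{i,n}$ be the union of the sets $V$ over those terms, written within $n$ steps, for which
\[
r>1-2^{-i-1},\qquad\delta_0\in W,\qquad i\in U.
\]
These requirements are decidable. The sets $\sigma_{i,n}$ increase with $n$. Their union is $\sigma_i$, because $f'=f$.

\item \emph{The sets $E_{S,n}$.}
Fix $n$ and a set $S$ of $k\ge1$ indices. Define
\[
g_\pi(0\mid y)=1+\frac{\min_{i\in S}\pi(i)}{\pi(0)},\qquad g_\pi(i\mid y)=f_\pi(i\mid y)\quad(i\ge1).
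\]
If $B_S=\emptyset$, then each $y$ lies outside some $\sigma_i$ with $i\in S$. Hence
\[
\sum_{i\ge1}\pi(i)g_\pi(i\mid y)\le1-\pi(0)-\min_{i\in S}\pi(i),
\]
and $g$ obeys the integral bound in this case.

Since $g\ge f$, there is a name of $g$, computable from $S$ and $n$, that begins with the first $n$ terms of our name of $f$. Let $g'$ be the result of trimming this name. In $n$ steps the machine reads at most $n$ terms. So the name of $g'$ contains all the terms used to define the sets $\sigma_{i,n}$.

Compute a rational $0<\eta<1$ such that each threshold $q<1$ in the terms written within $n$ steps satisfies $q<1-\eta$. Put
\[
\pi^*=(1-\eta)\delta_0+\frac\eta k\sum_{i\in S}\delta_i,\qquad
E_{S,n}=\Bigl\{y:(1-\eta)g'_{\pi^*}(0\mid y)>1-\eta+\frac\eta{2k}\Bigr\}.
\]
These sets are uniformly r.e.\ open.

\item \emph{Verification.}
If $B_S=\emptyset$ then $g'=g$. So $(1-\eta)g'_{\pi^*}(0\mid y)=1-\eta+\eta/k$ for all $y$, and $E_{S,n}=X$.

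Now let $S$ be arbitrary and $y\in B_{S,n}$. By the choice of $\eta$, each set $W$ written within $n$ steps that contains $\delta_0$ also contains $\pi^*$. Hence $g'_{\pi^*}(i\mid y)>1-2^{-i-1}$ for all $i\in S$, and
\[
\sum_{i\in S}\pi^*(i)g'_{\pi^*}(i\mid y)>\eta-\frac\eta{2k}.
\]
If $y$ were also in $E_{S,n}$, then the $\pi^*$-integral of $g'_{\pi^*}(\cdot\mid y)$ would exceed $1$. So $E_{S,n}\cap B_{S,n}=\emptyset$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Locally compact spaces}

We now assume only that a universal test exists, however it was obtained. Let $D_k\subseteq X^k$ be the set of those tuples $(y_1,\dots,y_k)$ whose members have open neighborhoods with empty intersection. It is the largest open set disjoint from the diagonal $\{(y,\dots,y):y\in X\}$. Note that $D_1=\emptyset$.

\begin{proposition}\label{p.diag}\
\begin{enumerate}[\upshape(a)]
\item If there is a universal test over $X$, then $D_2$ is r.e.\ open.
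\item If there is a universal test over $\N\times X$, then the sets $D_k$ are uniformly r.e.\ open.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The set $\{(x,y):\bt_{\delta_y}(x)>1\}$ is r.e.\ open. It misses the diagonal by the integral bound, so it is contained in $D_2$. Conversely, let $U\ni x$ and $V\ni y$ be disjoint basic sets. Consider
\begin{equation}\label{e.sep}
f_\mu(z)=1_U(z)\cdot\#\{n\ge1:\mu(V)>1-2^{-n}\}.
\end{equation}
Each $n$ counted here has $\mu(U)<2^{-n}$, so $f$ is a test. Since $f_{\delta_y}(x)=\infty$, we get $\bt_{\delta_y}(x)=\infty$.

(b) Let $k\ge2$. We use high powers to overcome the unknown constant in the definition of universality. For $n\ge1$, encode the pairs $j\in[n]$, $u\in[k]^n$ by distinct natural numbers $\ang{j,u}$, computably in $k,n$. Let $R_j=\{\ang{j,u}:u\in[k]^n\}$. For $y\in X^k$ and $s\in[k]^n$, define
\[
\mu_{y,s}=\frac1{nk^n}\sum_{j,u}\delta_{(\ang{j,u},\,y_{s_j})},\qquad
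\Psi_n(y)=\frac1{nk^n}\sum_{s\in[k]^n}\bt_{\mu_{y,s}}(\ang{1,s},y_{s_1}).
\]
The functions $\Psi_n$ are lower semicomputable, uniformly in $k,n$. We claim that $D_k=\{y:\exists n\ \Psi_n(y)>1\}$.

If $y$ is on the diagonal, then all the measures $\mu_{y,s}$ coincide. The points at which $\bt$ is evaluated are then distinct atoms of this measure, each of mass $1/(nk^n)$. Hence $\Psi_n(y)\le1$. So the open set on the right side of the claim is contained in $D_k$.

Conversely, let $y_i\in U_i$, where the basic sets $U_1,\dots,U_k$ have empty intersection. Put
\[
f^n_\mu(\ang{1,s},x)=\frac{\prod_{j=1}^nn\,\mu(R_j\times U_{s_j})}{(k-1)^n\,\mu(\{\ang{1,s}\}\times X)},
\]
and let $f^n_\mu$ be $0$ at all other points. The denominator is computable from $\mu$, so $f^n$ is lower semicomputable. No point lies in more than $k-1$ of the sets $U_i$. By this and the inequality of arithmetic and geometric means,
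\[
\mu f^n_\mu\le(k-1)^{-n}\prod_{j=1}^n\Bigl(n\sum_{i=1}^k\mu(R_j\times U_i)\Bigr)\le\prod_{j=1}^nn\,\mu(R_j\times X)\le1.
\]
Thus $\sum_nf^n/(n(n+1))$ is a test. At the measure $\mu_{y,s}$ and the point $(\ang{1,s},y_{s_1})$, the value of $f^n$ is $nk^n/(k-1)^n$. So for some $c>0$ independent of $n$,
\[
\Psi_n(y)\ge\frac c{n(n+1)}\Bigl(\frac k{k-1}\Bigr)^n,
\]
which exceeds $1$ for large $n$.
\end{proof}

We call $X$ \emph{effectively locally compact} if there are uniformly r.e.\ open sets $\sigma_{i,n}$ increasing to $\sigma_i$, and compact sets $K_{i,n}$ with $\sigma_{i,n}\subseteq K_{i,n}\subseteq\sigma_i$, such that the finite covers of $K_{i,n}$ by basic sets can be enumerated uniformly.

In such a space, if $O=\bigcup_jV_j\times U_j$ is r.e.\ open in $Z\times X$, then $\{z:\{z\}\times K_{i,n}\subseteq O\}$ is uniformly r.e.\ open. Indeed, it is the union of the sets $\bigcap_{j\in J}V_j$ over the finite $J$ with $K_{i,n}\subseteq\bigcup_{j\in J}U_j$. By iteration, the inclusion of a finite product of sets $K_{i,n}$ in an r.e.\ open set is an r.e.\ relation.

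\begin{theorem}\label{t.lc}
For an effectively locally compact space $X$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X$ has locally recognizable emptiness.
\item There is a universal test over $\N\times X$.
\item The sets $D_k$ are uniformly r.e.\ open.
\end{enumerate}
If $X$ is also Hausdorff, then they are equivalent to each of the following.
\begin{enumerate}[\upshape(a)]\setcounter{enumi}{3}
\item There is a universal test over $X$.
\item $X$ is effectively regular.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{t.univ} and Proposition~\ref{p.cases} show that (a) implies (b) and (d), and that (e) implies (a). Proposition~\ref{p.diag}(b) shows that (b) implies (c).

Assume (c). For nonempty $S$, let $E_{S,n}=X$ if $\prod_{i\in S}K_{i,n}\subseteq D_{|S|}$, and let $E_{S,n}=\emptyset$ otherwise. These sets are uniformly r.e.\ open. If the inclusion holds, then $B_{S,n}=\emptyset$, since $D_{|S|}$ misses the diagonal. If $B_S=\emptyset$, then the inclusion holds, since even $\prod_{i\in S}\sigma_i\subseteq D_{|S|}$. This proves (a).

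Assume (d), with $X$ Hausdorff. Then $D_2=\{(x,y):x\ne y\}$, and this set is r.e.\ open by Proposition~\ref{p.diag}(a). Hence the sets
\[
V_{i,n}=X\setminus K_{i,n}=\{x:\{x\}\times K_{i,n}\subseteq D_2\}
\]
are uniformly r.e.\ open, which proves (e).
\end{proof}

Effective regularity is the hypothesis of Schr\"oder's effective metrization theorem~\cite{S98}. So the second part of Theorem~\ref{t.lc} is a converse to the theorem of Hoyrup and Rojas for effectively locally compact Hausdorff spaces.

\subsection{Spaces without a universal test}

Fix a set $L\subseteq\N$ that is recursively enumerable but not recursive.

\begin{example}
Let $Y$ be obtained from $\N\times\N$ by identifying all points $(e,0),(e,1),\dots$ for each $e\in L$. Write $[e,k]$ for the class of $(e,k)$, and use the singletons $\{[e,k]\}$, indexed by $(e,k)$, as the subbase. The space is discrete and effectively locally compact, and its points $[e,k]$ are uniformly computable. We have $([e,0],[e,1])\in D_2$ if and only if $e\notin L$. By Proposition~\ref{p.diag}(a), there is no universal test over $Y$.

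There is also no universal test over $\N$ with parameter in $Y$. Suppose that $\bt$ is one. Let $\pi_0(k)=2^{-k-1}$, and consider
\[
\sum_k\pi_0(k)\,\bt_{\pi_0}(k\mid[e,k]),
\]
which is lower semicomputable in $e$. For $e\in L$ the sum is at most $1$. For $e\notin L$ it is infinite, because $1_{\{[e,k]\}}(y)/\pi(k)$ is then a test. So the complement of $L$ would be enumerable. Thus Remark~3.2 of~\cite{G05}, which allows an arbitrary constructive space of parameters, needs a hypothesis such as Condition~\ref{c.main}.
\end{example}

The next example shows that local compactness cannot be dropped from the implication from (c) to (d).

\begin{example}
Let $\Omega=\{0,1\}^\omega$, let $\lambda$ be the uniform measure, and let $\rho\in\Omega$ be Martin-L\"of random. Let $A$ consist of $\rho$ and the eventually zero sequences. On $X=\N\times\Omega$ take as subbase the cylinders $\{e\}\times s\Omega$ and the sets $A_e,C_e$, where
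\[
\begin{array}{lll}
A_e=\{e\}\times A,& C_e=\{e\}\times(\Omega\setminus A)&\text{if }e\notin L,\\
A_e=\{e\}\times\Omega,& C_e=\{e\}\times\Omega&\text{if }e\in L.
\end{array}
\]
The space is metrizable, being a topological sum of subspaces of $\Omega$. The sets $D_k$ are uniformly r.e.\ open, since cylinders separate points.

The measures $\lambda_e=\delta_e\times\lambda$ are uniformly computable points of $\cM(X)$. To approximate $\lambda_e(G)$ from below, ignore the basic sets that mention $A_e$ until $e$ appears in $L$.

Suppose that $\bt$ is a universal test, and fix a computable name of it. Let $u_e(\omega)$ be the supremum of $r$ over those terms $r1_W(\mu)1_{B_S}(x)$ for which $\lambda_e\in W$, and $S$ mentions only $A_e$ and cylinders containing $(e,\omega)$. The functions $u_e$ are uniformly lower semicomputable on $\Omega$.

If $e\in L$, then $u_e(\omega)\le\bt_{\lambda_e}(e,\omega)$, so $\lambda u_e\le1$. If $e\notin L$, then $u_e(\rho)=\bt_{\lambda_e}(e,\rho)$. This value is infinite, by the test~\eqref{e.sep} with $U=A_e$ and $V=C_e$. Since $\rho$ is random, we get $\lambda u_e=\infty$. So the complement of $L$ is the r.e.\ set $\{e:\lambda u_e>1\}$, a contradiction.
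\end{example}

\section{Tests and complexity}\label{s.compl}

In this section $X$ and $Y$ are computable metric spaces. We use the following fact \cite[Appendix C]{G05}. Every nonnegative lower semicomputable function on such a space is the limit of a computable nondecreasing sequence of bounded computable Lipschitz functions, with computable Lipschitz bounds. We may start the sequence with $0$.

With $\pi_0(a)=2^{-a-1}$, put
\[
\m(a\mid y)=\pi_0(a)\,\bt_{\pi_0}(a\mid y)\qquad(a\in\N,\ y\in Y).
\]
Then $\sum_a\m(a\mid y)\le1$. If $w(a\mid y)$ is lower semicomputable and $\sum_aw(a\mid y)$ is bounded by a constant $c$, then $w(a\mid y)/(c\pi(a))$ is a test with parameter. Hence $w\lem\m$. In particular $\m$ is positive. Strings and other finite objects are identified with their numbers.

\subsection{A moving threshold}

The classical proofs record the first moment at which an increasing sequence passes a given value. This moment does not depend continuously on a parameter such as $\mu$. If we also accept approximate passages, then a slowly growing sequence is recorded too many times. The remedy is to lower the threshold as time goes on. Let
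\[
\theta_n=1+\frac1{n+1},\qquad\eps_n=\frac{\theta_n-\theta_{n+1}}6=\frac1{6(n+1)(n+2)}.
\]
For a sequence $0=v_0\le v_1\le\cdots$, call $n\ge1$
\[
\begin{array}{ll}
\text{a \emph{crossing} if}& v_n>\theta_n\text{ and }v_{n-1}\le\theta_{n-1},\\[2pt]
\text{a \emph{near crossing} if}& v_n>\theta_n-3\eps_n\text{ and }v_{n-1}<\theta_{n-1}+3\eps_n.
\end{array}
\]

\begin{lemma}\label{l.threshold}
If $\sup_nv_n>2$, then there is a crossing. There are never more than two near crossings, and there are none if $\sup_nv_n\le1$.
\end{lemma}
\begin{proof}
Since $\theta_n\le2$, in the first case there is a least $n$ with $v_n>\theta_n$, and it is a crossing. If $n$ and $l\ge n+2$ were both near crossings, we would have
\[
\theta_n-3\eps_n<v_n\le v_{l-1}<\theta_{l-1}+3\eps_l\le\theta_{n+1}+3\eps_n,
\]
contrary to the definition of $\eps_n$. The last claim follows from $\theta_n-3\eps_n>1$.
\end{proof}

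\subsection{Description complexity}

An \emph{interpreter} is a partial function $A(p,y)\in\N$, of a binary string $p$ and a point $y\in Y$, with two properties. The sets $\{y:A(p,y)=a\}$ are uniformly r.e.\ open, and for each $y$ the strings $p$ on which $A$ is defined form a prefix-free set. Let $H^A(a\mid y)$ be the least length of a $p$ with $A(p,y)=a$.

For $Y=\cM(X)$ this is the definition of~\cite{G05}, where the following theorem is used without proof. The usual allocation of code words does not prove it, since the allocation must not depend on how the point $y$ is presented.

\begin{theorem}\label{t.coding}
Every interpreter $A$ satisfies $H^A(a\mid y)\gea-\log\m(a\mid y)$, and some interpreter $T$ satisfies $H^T(a\mid y)\lea-\log\m(a\mid y)$.
\end{theorem}
\begin{proof}
The function $2^{-H^A(a\mid y)}$ is lower semicomputable, and its sum over $a$ is at most $1$ by Kraft's inequality. This gives the first claim.

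For the second, write $\m(a\mid y)$ as the limit of uniformly computable functions $0=\tau_{a,0}(y)\le\tau_{a,1}(y)\le\cdots$. For a triple $j=(a,k,n)$ with $k\ge0$ and $n\ge1$, consider the sequence $v_l=2^k\tau_{a,l}(y)$, and put
\[
\psi_j(y)=\max\Bigl\{0,\ \min\Bigl\{1,\ 1+\frac{v_n-\theta_n}{3\eps_n},\ 1+\frac{\theta_{n-1}-v_{n-1}}{3\eps_n}\Bigr\}\Bigr\}.
\]
This function is computable. It equals $1$ if $n$ is a crossing, and it is $0$ unless $n$ is a near crossing. By Lemma~\ref{l.threshold},
\[
\sum_{j=(a,k,n)}2^{-k}\psi_j(y)\le\sum_a\ \sum_{k:\,2^{-k}<\m(a\mid y)}2\cdot2^{-k}\le4.
\]
Fix a computable enumeration of the triples. In this order, lay consecutive open intervals $I_j(y)$ of length $2^{-k-2}\psi_j(y)$ into $[0,1]$, starting at $0$. Their endpoints are computable functions of $y$.

Set $T(p,y)=a$ if, for some $j=(a,k,n)$, the string $p$ has length $k+4$ and its closed dyadic interval lies inside $I_j(y)$. This is an r.e.\ open condition on $y$. Suppose that $p$ is a prefix of $p'$ and both are accepted at $y$. Their intervals are nested, so they belong to the same $j$, and therefore $p=p'$. Thus $T$ is a well-defined interpreter.

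Given $a$ and $y$, let $k$ be least with $2^k\m(a\mid y)>2$. By the lemma, $\psi_j(y)=1$ for some $j=(a,k,n)$. Then $I_j(y)$ has length $2^{-k-2}$, so it contains a closed dyadic interval of length $2^{-k-4}$. Hence $H^T(a\mid y)\le k+4\le-\log\m(a\mid y)+6$.
\end{proof}

We write $H=H^T$ from now on.

\subsection{Expressing the test for all measures}

A \emph{grid} on $X$ is a sequence of sets $C_a$, together with uniformly computable functions $\varphi_a:X\to[0,1]$, points $z_a\in X$ and integer levels $\ell(a)\ge1$, subject to the following requirements.
\begin{enumerate}[1.]
\item $\varphi_a=1$ on $C_a$, and $\varphi_a(x)=0$ if $d(x,z_a)>2^{-\ell(a)}$.
\item For each $n\ge 1$, the sets $C_a$ of level $n$ cover $X$.
\item There is a constant $D$ with $\sum_{\ell(a)=n}\varphi_a(x)\le D$ for all $n$ and $x$.
\end{enumerate}

\begin{theorem}\label{t.formula}
If $X$ has a grid, then for all $\mu\in\cM(X)$ and $x\in X$,
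\[
\bd_\mu(x)\eqa\sup_{a:\,x\in C_a}\bigl(-\log\mu\varphi_a-H(a\mid\mu)\bigr).
\]
The constant does not depend on $\mu$ or $x$.
\end{theorem}
\begin{proof}
The function $\sum_a\varphi_a(x)\m(a\mid\mu)/\mu\varphi_a$ is a test. With Theorem~\ref{t.coding}, this gives $\gea$.

For $\lea$, put $u(\mu,x)=\bt_\mu(x)+3$, so that $\mu^xu(\mu,x)\le4$. Write $u$ as the limit of computable Lipschitz functions $0=\tau_0\le\tau_1\le\cdots$ on $\cM(X)\times X$. The numbers $2^n\eps_n$, $n\ge1$, are nondecreasing and tend to infinity. So, by repeating members of the sequence, we can arrange that $\tau_{n-1}$ and $\tau_n$ have Lipschitz constant at most $2^n\eps_n$. Then, if $\ell(a)=n$ and $\varphi_a(x)>0$,
\begin{equation}\label{e.osc}
|\tau_l(\mu,x)-\tau_l(\mu,z_a)|\le\eps_n\qquad(l=n-1,\ n).
\end{equation}
For $k\ge0$ and $n=\ell(a)$, say that $\mu$ \emph{selects} $(a,k)$ if
\[
2^{-k}\tau_n(\mu,z_a)>\theta_n-2\eps_n\quad\text{and}\quad2^{-k}\tau_{n-1}(\mu,z_a)<\theta_{n-1}+2\eps_n.
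\]
This is an r.e.\ open condition on $\mu$. Suppose that $\varphi_a(x)>0$, and consider the sequence $v_l=2^{-k}\tau_l(\mu,x)$. By~\eqref{e.osc}, if $\ell(a)$ is a crossing of this sequence, then $(a,k)$ is selected. If $(a,k)$ is selected, then $\ell(a)$ is a near crossing.

Define the lower semicomputable function
\[
w(a\mid\mu)=\mu\varphi_a\cdot\sum_{k:\ \mu\text{ selects }(a,k)}2^k.
\]
Fix $\mu,x,k$. By Lemma~\ref{l.threshold}, the selected pairs $(a,k)$ with $\varphi_a(x)>0$ lie on at most two levels. There are no such pairs unless $2^k<u(\mu,x)$. Therefore
\[
\sum_aw(a\mid\mu)\le\mu^x\sum_{k:\,2^k<u(\mu,x)}2D\cdot2^k\le4D\,\mu^xu(\mu,x)\le16D.
\]
It follows that $w\lem\m$. So $2^k\mu\varphi_a\lem\m(a\mid\mu)$ for every selected pair.

Now let $k\ge0$ satisfy $2^{k+1}<u(\mu,x)$. The sequence $2^{-k}\tau_l(\mu,x)$ has a crossing $n$. Choose $a$ of level $n$ with $x\in C_a$. Then $(a,k)$ is selected, and hence
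\[
k\lea-\log\mu\varphi_a-H(a\mid\mu).
\]
This holds trivially if $\mu\varphi_a=0$. Since $u\ge3$, such numbers $k$ exist, and their supremum is at least $\log u(\mu,x)-2$.
\end{proof}

\begin{corollary}\label{c.formula}
The following hold for all measures $\mu$, with constants independent of $\mu$.
\begin{enumerate}[\upshape(a)]
\item Over $\{0,1\}^\omega$ and over $\N^\omega$, with $x^{\le n}$ the prefix of length $n$ and $\mu(x^{\le n})$ the measure of its cylinder,
\[
\bd_\mu(x)\eqa\sup_{n\ge1}\bigl(-\log\mu(x^{\le n})-H(x^{\le n}\mid\mu)\bigr).
\]
\item Over $\R^d$, with $Q$ ranging over the open rational cubes,
\[
\bd_\mu(x)\eqa\sup_{Q\ni x}\bigl(-\log\mu(\overline Q)-H(Q\mid\mu)\bigr).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), the cylinders and their indicators form a grid with $D=1$.

For (b), use the maximum norm. At level $n$, let $z_a$ run through $2^{-n-1}\mathbb{Z}^d$, and let $C_a$ be the open cube with center $z_a$ and radius $2^{-n-1}$. Let $\varphi_a$ equal $1$ on $\overline{C_a}$ and decrease linearly to $0$ at distance $2^{-n}$ from $z_a$. This is a grid with $D=4^d$. Since $\mu(\overline{C_a})\le\mu\varphi_a$, the theorem gives $\lea$. Conversely, $\mu(\overline Q)$ is upper semicomputable, so $\sum_Q1_Q(x)\m(Q\mid\mu)/\mu(\overline Q)$ is a test.
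\end{proof}

For a fixed computable $\mu$ the condition $\mu$ can be dropped from $H$, and part (a) becomes Theorem~4 of~\cite{G05}.

\subsection{Infinite dimension}

The bound $D$ in a grid restricts the dimension of the space. We show that over $C[0,1]$, for example, no sequence of bounded continuous functions can take the place of a grid. We use Ky Fan's theorem~\cite{Fan}, in a form contained in the one given in~\cite{ST}:

\begin{quote}
If a family of open sets covers the sphere $S^d$, and none of them contains a pair of antipodal points, then there is a point $z$ and there are $d+2$ distinct members of the family, each containing $z$ or $-z$.
\end{quote}

\begin{proposition}\label{p.infinite}
Let $X$ be an infinite-dimensional computable Banach space. There is no sequence of bounded continuous functions $g_a\ge0$, computable or not, with
\[
\bt_\mu(x)\lem\sup_a\frac{g_a(x)\,\m(a\mid\mu)}{\mu g_a}.
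\]
\end{proposition}
\begin{proof}
For $n\ge1$, let $L_n(\mu)$ be the set of $x$ with $\|x\|>1/2$ and $\mu(B(-x,1/4))>1-2^{-n}$. If $x,x'\in L_n(\mu)$, then the two balls intersect. So $\|x-x'\|<1/2$, and hence $\|x+x'\|>1/2$. Thus $L_n(\mu)$ is disjoint from $B(-x,1/4)$ for each of its members $x$, which gives $\mu(L_n(\mu))<2^{-n}$. Therefore $\sum_n1_{L_n(\mu)}(x)$ is a test.

For a unit vector $z$ and $0<\eta<1/2$, put $\mu_z=\eta\delta_z+(1-\eta)\delta_{-z}$. We have $z\in L_n(\mu_z)$ whenever $\eta<2^{-n}$. So $\bt_{\mu_z}(z)\to\infty$ as $\eta\to0$, uniformly in $z$.

Suppose that the displayed inequality holds. Then for some fixed small $\eta$, the unit sphere is covered by the relatively open sets
\[
O_a=\bigl\{z:g_a(z)\,\m(a\mid\mu_z)>2\eta g_a(z)+2(1-\eta)g_a(-z)\bigr\}.
\]
If $z\in O_a$ then $g_a(z)>g_a(-z)$, so $O_a$ contains no antipodal pair. Also $\m(a\mid\mu_z)>2\eta$ for $z\in O_a$, so each $z$ lies in fewer than $1/(2\eta)$ of these sets. This contradicts Ky Fan's theorem on the unit sphere of a subspace of finite dimension greater than $1/\eta$.
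\end{proof}

\section{Conclusion}

A universal uniform test does not need a metric. It is enough that empty intersections of basic sets can be recognized locally. For lossless trimming over $\N\times X$ this condition is exact, and for effectively locally compact spaces it is exact for existence over $\N\times X$ as well. Without local compactness we have a sufficient condition for existence (Theorem~\ref{t.univ}) and a necessary one (Proposition~\ref{p.diag}), and they do not coincide.

\begin{question}
For which constructive topological spaces $X$ is there a universal test over $\N\times X$?
\end{question}

Two parts of the metric theory have not been extended here. One is the addition theorem of~\cite{G05}. The other is the theorem of~\cite{HR} that a test valid for a single measure is majorized by the uniform test at that measure. Their proofs cut off a function at one value of its argument, which uses continuous approximation.

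\begin{thebibliography}{99}

\bibitem{BGHRS} L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas and A.~Shen, \emph{Algorithmic tests and randomness with respect to a class of measures}, Proc. Steklov Inst. Math. \textbf{274} (2011), 34--89. arXiv:1103.1529.

\bibitem{Canel} J.~Canel, \emph{A randomness test formalism for neutral measures and beyond}, 2026. arXiv:2609.28742.

\bibitem{DM} A.~R. Day and J.~S. Miller, \emph{Randomness for non-computable measures}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3575--3591.

\bibitem{Fan} K.~Fan, \emph{A generalization of Tucker's combinatorial lemma with topological applications}, Ann. of Math. \textbf{56} (1952), 431--437.

\bibitem{G80} P.~G\'acs, \emph{Exact expressions for some randomness tests}, Z. Math. Logik Grundlag. Math. \textbf{26} (1980), 385--394.

\bibitem{G05} P.~G\'acs, \emph{Uniform test of algorithmic randomness over a general space}, Theoret. Comput. Sci. \textbf{341} (2005), 91--137. Numbering follows arXiv:cs/0312039.

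\bibitem{Golomb} S.~W. Golomb, \emph{A connected topology for the integers}, Amer. Math. Monthly \textbf{66} (1959), 663--665.

\bibitem{HW} P.~Hertling and K.~Weihrauch, \emph{Randomness spaces}, ICALP 1998, Lecture Notes in Comput. Sci. 1443, Springer, 796--807.

\bibitem{HR} M.~Hoyrup and C.~Rojas, \emph{Computability of probability measures and Martin-L\"of randomness over metric spaces}, Inform. and Comput. \textbf{207} (2009), 830--847. arXiv:0709.0907.

\bibitem{L76} L.~A. Levin, \emph{Uniform tests of randomness}, Soviet Math. Dokl. \textbf{17} (1976), 337--340.

\bibitem{S98} M.~Schr\"oder, \emph{Effective metrization of regular spaces}, Computability and Complexity in Analysis, Informatik Berichte 235, FernUniversit\"at Hagen, 1998, 63--80.

\bibitem{S07} M.~Schr\"oder, \emph{Admissible representations for probability measures}, Math. Log. Q. \textbf{53} (2007), 431--445.

\bibitem{ST} G.~Simonyi and G.~Tardos, \emph{Local chromatic number, Ky Fan's theorem, and circular colorings}, Combinatorica \textbf{26} (2006), 587--626. arXiv:math/0407075.

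\end{thebibliography}

\end{document}
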